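\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Betti numbers of fat points in a hyperplane\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z'\subset\pr d$ be a scheme of fat points lying on a hyperplane $H$, over an algebraically closed field of characteristic $p$. Under a containment hypothesis, Fatabbi, Harbourne and Lorenzini gave a formula for the graded Betti numbers of $Z'$ in terms of those of the traces on $H$ of its successive residuals. We find the exact range of this formula. It holds with no hypothesis if and only if $p=0$ or $d\le3$, and it always holds for coplanar points. When $p>0$ and $d\ge4$, the Betti numbers of the traces do not determine those of $Z'$ at all. The containment hypothesis is sufficient if and only if $p=0$, $d\le 3$ or $(p,d)=(2,4)$. We give a corrected formula valid in all cases, and we determine, for each $p$ and $d$, the homological degrees in which the correction can be nonzero.
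\end{abstract}

\section{Introduction}\label{intro}

Fix an algebraically closed field $K$ of characteristic $p\ge0$ and an integer $d\ge2$. Put $R=K[x_1,\ldots,x_d]$, $\fm=(x_1,\ldots,x_d)$ and $R'=R[x_0]$, so that $R$ is the coordinate ring of the hyperplane $\pr{d-1}=\{x_0=0\}$ of $\pr d$. Finitely many distinct points $Q_k$ of this hyperplane, with multiplicities $m_k>0$, determine two fat point schemes $\sum m_kQ_k$, namely $Z\subset\pr{d-1}$ and $Z'\subset\pr d$. Their ideals are $\bigcap I(Q_k)^{m_k}$, formed in $R$ and in $R'$ respectively. With $m=\max m_k$ and $a_+=\max\{a,0\}$, set
$$Z_i=\sum_k(m_k-m+i)_+Q_k\subset\pr{d-1}\qquad(0\le i\le m),$$
and define $Z_i'\subset\pr d$ by the same multiplicities. Thus $Z_0=\emptyset$ and $Z_m=Z$. The graded Betti numbers of a subscheme $W$ of a projective space are recorded by its Poincar\'e polynomial
$$P(W)=\sum_{j,t}\dim_K\Tor_j(I(W),K)_t\,X^jT^t,$$
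where Tor is taken over the coordinate ring of the ambient space.

The main theorem of Fatabbi, Harbourne and Lorenzini \cite[Theorem 1.1]{FHL} asserts that
\begin{equation}\label{formula}
P(Z')=T^m+(1+XT)\sum_{i=1}^mT^{m-i}P(Z_i),
\end{equation}
provided that
\begin{equation}\label{hyp}
I(Z_i)\subset\fm I(Z_{i-1})\qquad(1\le i\le m).
\end{equation}
They verify (\ref{hyp}) for $p=0$ and in some other cases, and they suggest that it may always hold. This would make (\ref{formula}) unconditional. Here we determine exactly when the hypothesis can be removed, and what replaces the formula otherwise.

For homogeneous ideals $J\subset I$, let $\tau_j(J,I):\Tor_j(J,K)\to\Tor_j(I,K)$ be the map induced by the inclusion. Define
$$E_i=\sum_{j,t}\operatorname{rank}\tau_j\big(I(Z_i),I(Z_{i-1})\big)_t\,X^jT^t\qquad(1\le i\le m).$$
Only $0\le j\le d-2$ can contribute, and $E_1=0$. Condition (\ref{hyp}) says that the coefficient of $X^0$ in each $E_i$ is zero.

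\begin{thm}\label{main}
\begin{itemize}
\item[\rm(a)] For every $Z$,
$$P(Z')=T^m+(1+XT)\sum_{i=1}^mT^{m-i}P(Z_i)-(1+X)\sum_{i=1}^mT^{m-i+1}E_i,$$
and $X^jT^t$ can occur in $E_i$ only if $p>0$ and $p$ divides $t$.
\item[\rm(b)] Fix $0\le j\le d-2$. The coefficient of $X^j$ in $E_i$ is zero for all $Z$ and $i$ if and only if
$$p=0,\qquad\hbox{or}\qquad d\le3,\qquad\hbox{or}\qquad (p,d)=(2,4)\hbox{ and }j\ge1.$$
In every other case there is a $Z$ with $m=2$ and $E_2=cX^jT^t$ for some $c,t>0$.
\item[\rm(c)] If $p>0$ and $d\ge4$, there are two schemes $Z$ with $m=2$ which have the same $Z_1$ and the same $P(Z_2)$, but different $P(Z')$.
\end{itemize}
\end{thm}

\begin{cor}\label{range}
\begin{itemize}
\item[\rm(a)] Formula {\rm(\ref{formula})} holds for all $Z$ if and only if $p=0$ or $d\le3$. For coplanar points it holds for all $p$ and $d$.
\item[\rm(b)] Formula {\rm(\ref{formula})} holds for all $Z$ satisfying {\rm(\ref{hyp})} if and only if $p=0$, $d\le3$ or $(p,d)=(2,4)$.
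\end{itemize}
\end{cor}

In particular, \cite[Theorem 1.1]{FHL} needs a correction in positive characteristic. The free resolution constructed in \cite{FHL} is not affected. The proof of its minimality, however, uses \cite[Corollary 2.2]{FHL}, according to which $\tau_0(J,I)=0$ would force all $\tau_j(J,I)$ to vanish. This fails for $I=(x_1^2,x_2^2)\subset K[x_1,x_2]$ and $J=\fm I$: the Koszul cycle $x_1x_2(x_1e_2-x_2e_1)$ has coefficients in $J$, and its class in $\Tor_1(I,K)$ is nonzero because $x_1x_2\notin I$.

For $p=0$ the missing vanishing is supplied by a differential criterion of Ahangari Maleki \cite[Proposition 3.5]{AM}. Nguyen and Vu \cite{NV} used that criterion to split the Betti numbers of powers of sums of ideals. H\`a, Nguyen, Trung and Trung \cite{HNTT} treated symbolic powers, for $p=0$ and for monomial ideals, and noted that an example of Eisenbud and Mazur \cite{EM} leads to homogeneous ideals for which the vanishing fails when $p>0$. Part (a) of Theorem \ref{main} is a formal computation in the spirit of these papers. Our main contribution is parts (b) and (c) for $p>0$. In that setting the Frobenius map is known to give containments such as $I^{(n+1)}\subset\fm I$ for primes of height $n$ (see Hochster and Huneke \cite{HH2}, and Takagi and Yoshida \cite{TY}). Such results concern $\tau_0$ only, and even for $n=2$ they lower the multiplicity by more than one.

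Section \ref{sec:formula} contains the corrected formula and the vanishing results. In Section \ref{sec:constr} we construct the examples and finish the proofs. Section \ref{sec:appl} treats support in a linear subspace of any codimension. It also gives $143$ explicit double points in characteristic $3$ which satisfy (\ref{hyp}) but not (\ref{formula}).

\section{The Formula}\label{sec:formula}

We compute $\Tor(C,K)$ as the homology of the Koszul complex $\Kos(C)=C\otimes\bigwedge\langle e_1,\ldots,e_d\rangle$, where $\partial e_l=x_l$ and $e_l$ has the degree of $x_l$. We use the same notation over other polynomial rings. The first two lemmas give Theorem \ref{main}(a).

\begin{lem}\label{split}
The identity in Theorem \ref{main}(a) holds. Moreover, $E_i$ is unchanged if $Z_i,Z_{i-1}\subset\pr{d-1}$ are replaced by $Z_i',Z_{i-1}'\subset\pr d$.
\end{lem}

\begin{proof}
Put $I_i=I(Z_i)$, with $I_i=R$ for $i\le0$. In $R'$ we have $(x_0,I(Q_k))^a=\bigoplus_{h\ge0}x_0^hI(Q_k)^{(a-h)_+}$, and hence $I(Z_i')=\bigoplus_{h\ge0}x_0^hI_{i-h}$. Give $x_0$ and $e_0$ weight $1$, and the other $x_l$ and $e_l$ weight $0$. The Koszul complex of $I(Z_i')$ over $R'$ is the direct sum of its weight spaces. The part of weight $0$ is $\Kos(I_i)$. The part of weight $h\ge1$ is
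$$x_0^h\,\Kos(I_{i-h})\ \oplus\ x_0^{h-1}e_0\,\Kos(I_{i-h+1}).$$
This is the mapping cone of an inclusion, so its projection to $\Kos(I_{i-h}/I_{i-h+1})(-h)$ is a quasi-isomorphism.

Take $i=m$. The weights $h>m$ contribute nothing to $P(Z')$. By the long exact sequence of Tor, a weight $1\le h\le m$ contributes
$$T^h\big(P(Z_{m-h})+XP(Z_{m-h+1})-(1+X)E_{m-h+1}\big).$$
Adding these terms to $P(Z_m)$ and using $P(Z_0)=1$ gives the identity.

In weight $h\ge1$, the inclusion $I(Z_i')\subset I(Z'_{i-1})$ acts on homology through the natural map $I_{i-h}/I_{i-h+1}\to I_{i-h-1}/I_{i-h}$, which is zero. In weight $0$ it induces the maps $\tau_j(I_i,I_{i-1})$. This proves the second statement.
\end{proof}

\begin{lem}\label{euler}
The map $\tau_j(I(Z_i),I(Z_{i-1}))$ is zero in every degree $t$ which is nonzero in $K$. In particular $E_i=0$ if $p=0$.
\end{lem}

\begin{proof}
Let $\delta=\sum_le_l\wedge\partial/\partial x_l$ be the de Rham differential on $\Kos(R)$. By Cartan's formula, $\partial\delta+\delta\partial$ is multiplication by $t$ in degree $t$. A derivative lowers multiplicities by at most one, so $\delta$ maps $\Kos(I(Z_i))$ into $\Kos(I(Z_{i-1}))$. A cycle $z$ of degree $t$ in the former complex is therefore the boundary of $\delta z/t$ in the latter. Degree $0$ does not occur, since $I(Z_i)\subset\fm$.
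\end{proof}

For $p>0$ we use the Frobenius map instead of derivatives. If $q$ is a power of $p$, then $I^{[q]}$ denotes the ideal generated by the $q$th powers of the elements of $I$. Base change $\Phi_q$ along the $q$th power map of $R$ is exact \cite{Kunz}. Hence $\Phi_q(I)=I^{[q]}$, and $I\mapsto I^{[q]}$ commutes with finite intersections. Part (b) below rests on the fact that Frobenius kills the higher homotopy groups of a simplicial commutative ring (see Bhatt and Scholze \cite[Section 11]{BS}). We include the short computation that we need.

\begin{prop}\label{frob}
Let $p>0$, and let $J\subsetneq I$ be homogeneous ideals of $R$.
\begin{itemize}
\item[\rm(a)] If $J^{q-1}I\subset I^{[q]}$ for every power $q$ of $p$, then $\tau_0(J,I)=0$.
\item[\rm(b)] If $J^p\subset I^{[p]}$, then $\tau_j(J,I)=0$ for all $j\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose that some form $f\in J$ is not in $\fm I$. Choose an $R$-linear map $\psi:I\to R/\fm$ with $\psi(f)=1$. Applying $\Phi_q$ gives $\psi_q:I^{[q]}\to R/\fm^{[q]}$ with $\psi_q(f^q)=1$. For any form $g\in I$ we have $f^{q-1}g\in I^{[q]}$, so
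$$g=\psi_q(f^qg)=f\,\psi_q(f^{q-1}g)\qquad\hbox{in }R/\fm^{[q]}.$$
Taking $q>\deg g$ shows that $g\in(f)$. Thus $I\subset J$, a contradiction.

(b) Lift $J\subset I$ to a map of minimal free resolutions. The functor $\Phi_p$ raises all matrix entries to the $p$th power, and produces a map of minimal free resolutions lifting $J^{[p]}\subset I^{[p]}$. So $\tau_j(J,I)=0$ if and only if $\tau_j(J^{[p]},I^{[p]})=0$. Since $J^{[p]}\subset J^p\subset I^{[p]}$, it suffices to prove that $\tau_j(J^{[p]},J^p)=0$.

By the Dold--Kan correspondence \cite[Chapter 8]{Weibel}, there is a simplicial module $F_\bullet$ with free terms whose associated complex resolves $J$. Write $d_i$ for its faces, $s_i$ for its degeneracies and $\epsilon:F_0\to J$ for the augmentation. Then $\Phi_p(F_\bullet)$ resolves $J^{[p]}$. The termwise symmetric power $\Sym^pF_\bullet$ gives a complex of free modules, augmented to $J^p$ by $v_1\cdots v_p\mapsto\prod\epsilon(v_i)$. It therefore maps to a free resolution of $J^p$, compatibly with the augmentations. The $R$-linear simplicial map
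$$\Phi_p(F_\bullet)\to\Sym^pF_\bullet,\qquad 1\otimes v\mapsto v^p,$$
lifts $J^{[p]}\subset J^p$. Hence, with $V_\bullet=F_\bullet\otimes_RK$, the map $\tau_j(J^{[p]},J^p)$ factors through
$$H_j\big(\Phi_p(F_\bullet)\otimes_RK\big)\to H_j(\Sym^pV_\bullet).$$
The complex on the left is the base change of $V_\bullet$ along the Frobenius map of $K$. By normalization, its homology is spanned by classes of elements $1\otimes v$, where $v\in V_j$ has all its faces zero. We must show that $v^p$ is a boundary.

As $j\ge1$, we can form $w=(s_0v)^{p-1}(s_1v)\in\Sym^pV_{j+1}$. The simplicial identities give
$$d_0s_1v=s_0d_0v=0,\qquad d_1s_0v=d_1s_1v=v,\qquad d_is_0v=s_0d_{i-1}v=0\quad(i\ge2).$$
Thus $\sum(-1)^id_iw=-v^p$.
\end{proof}

The hypotheses are checked by the pigeonhole argument of Hochster and Huneke \cite{HH1}.

\begin{cor}\label{gap}
Let $p>0$. Let $J=\bigcap\fp_k^{b_k}$ and $I=\bigcap\fp_k^{(b_k-c)_+}$ be finite intersections, where $c\ge1$, $J\ne I$, and each $\fp_k$ is generated by at most $n$ linear forms.
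\begin{itemize}
\item[\rm(a)] If $c\ge n-1$, then $\tau_j(J,I)=0$ for all $j\ge0$.
\item[\rm(b)] If $c\ge(1-1/p)(n-1)$, then $\tau_j(J,I)=0$ for all $j\ge1$.
\end{itemize}
\end{cor}

\begin{proof}
If $u_1+\cdots+u_n\ge qa+(q-1)(n-1)$, then $\sum\lfloor u_l/q\rfloor>a-1$. Therefore
$$\fp_k^{\,qa+(q-1)(n-1)}\subset(\fp_k^a)^{[q]}.$$
The ideal $I^{[q]}$ is the intersection of the ideals $(\fp_k^a)^{[q]}$ with $a=b_k-c>0$. For these $k$ we have $J^{q-1}I\subset\fp_k^{qa+(q-1)c}$ and $J^p\subset\fp_k^{pa+pc}$. Now apply Proposition \ref{frob}.
\end{proof}

\section{The Construction}\label{sec:constr}

Throughout this section $p>0$. We first produce examples in weighted polynomial rings, and then convert them to fat points.

Let $S=K[y_1,\ldots,y_d]$, where the variables have positive integer degrees. By a \emph{cone} we mean a reduced curve $V\subset\Aff^d$, possibly reducible, whose ideal $\fa\subset S$ is homogeneous. We write $\fa^{(2)}$ for the ideal of polynomials which vanish on $V$ together with their first partial derivatives, and we put $\tau_j(V)=\tau_j(\fa^{(2)},\fa)$.

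\begin{lem}\label{pull}
Let $V$ be a cone with $\tau_j(V)\ne0$ in degree $t$, and let $D\ge1$. Let $\phi:S\to R$ send each $y_l$ to a general form of degree $D\deg y_l$. Then $\fa R$ is the ideal of a finite reduced set $\Gamma\subset\pr{d-1}$, and $\fa^{(2)}R\subset I(2\Gamma)$. The modules $\Tor_i(I(\Gamma),K)$ are concentrated in degrees divisible by $D$, and $\tau_j(I(2\Gamma),I(\Gamma))\ne0$ in degree $Dt$. If a squarefree homogeneous $g\in S$ is given in advance, then $\phi(g)$ is squarefree.
\end{lem}

\begin{proof}
On each standard chart of $\pr{d-1}$ the forms define a map $F:\Aff^{d-1}\to\Aff^d$. For a fixed point $x$, the pair $(y,B)=(F(x),dF_x)$ depends linearly on the forms and takes all possible values. Consider the pairs such that $y$ is the origin or a singular point of $V$, or such that $y$ is a smooth point of $V$ and $\operatorname{im}B+T_yV\ne K^d$. They form a set of codimension at least $d$. Since $x$ varies in dimension $d-1$, general forms avoid this set at every $x$. So the forms have no common zero, and $\fa R$ defines a finite reduced scheme $\Gamma$. Likewise, the pairs with $g(y)=0$ and $dg_y\circ B=0$ have codimension at least $2$. Hence the singular locus of $\phi(g)=0$ has codimension at least $2$ in $\pr{d-1}$, and $\phi(g)$ is squarefree.

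The forms are a system of parameters, so $R$ is a finite free $S$-module. Thus $R/\fa R$ is Cohen--Macaulay of dimension one, which gives $\fa R=I(\Gamma)$. The chain rule gives $\fa^{(2)}R\subset I(2\Gamma)$. Tensoring with $R$ takes minimal resolutions to minimal resolutions, multiplies degrees by $D$, and preserves unit entries in comparison maps. This proves the claim about $\Tor_i(I(\Gamma),K)$ and shows that $\tau_j(\fa^{(2)}R,\fa R)\neq0$ in degree $Dt$. This last map factors through $\tau_j(I(2\Gamma),I(\Gamma))$.
\end{proof}

We will twice add simple points to a scheme, using the following observation. Let $Y$ be a fat point scheme and $W$ a finite set disjoint from it, such that evaluation $I(Y)_a\to K^W$ is onto. Let $\ell$ be a linear form vanishing at no point of $W$. The module $C=I(Y)/I(Y+W)$ embeds in $R/I(W)$, so $\ell$ is a nonzerodivisor on it. Also $\dim C_b=|W|$ for all $b\ge a$. Therefore
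\begin{equation}\label{add}
(C/\ell C)_b=0\ \hbox{ for }b>a,\qquad\hbox{and so}\qquad\Tor_i(C,K)_b=0\ \hbox{ for }b>a+i.
\end{equation}
Our first use of this is to remove all the nonzero maps but one.

\begin{prop}\label{isolate}
If there is a cone $V\subset\Aff^d$ with $\tau_j(V)\ne0$, then there is a $Z\subset\pr{d-1}$ with $m=2$ and $E_2=cX^jT^t$ for some $c,t>0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{pull} with $D=d$. We obtain $\Gamma$ and a cycle $z\in\Kos_j(I(2\Gamma))$, of degree $t$ divisible by $d$, which is not a boundary in $\Kos(I(\Gamma))$. Put $a=t-j-1\ge0$. Choose a subset $Y\subset\Gamma$ which imposes independent conditions on $R_a$ and has $I(Y)_a=I(\Gamma)_a$. The $j$-boundaries of degree $t$ in the Koszul complex of an ideal depend only on the part of the ideal of degree $a$. So $z$ is not a boundary in $\Kos(I(Y))$.

The scheme $\Gamma+Y$ is double at the points of $Y$ and simple at the other points of $\Gamma$. Choose a finite set $W$, disjoint from $\Gamma$, such that $I(\Gamma+Y)_a\to K^W$ is bijective, and put $Z=\Gamma+Y+W$. Then $m=2$ and $Z_1=Y$. By (\ref{add}), the class of $z$ in $\Tor_j(I(\Gamma+Y),K)_t$ lifts to $\Tor_j(I(Z),K)_t$. Hence $X^jT^t$ occurs in $E_2$.

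Suppose that $X^iT^b$ occurs in $E_2$. Since $I(Z)_a=0$, we have $b\ge a+1+i$. Since $I(Y)$ is $(a+1)$-regular, we have $b\le a+1+i$. Thus $b=t+i-j$. Finally $I(Z)\subset I(\Gamma)\subset I(Y)$, so $\Tor_i(I(\Gamma),K)_b\ne0$ and $d$ divides $b$. As $|i-j|<d$, it follows that $i=j$ and $b=t$.
\end{proof}

We now need cones. For $j=0$ we use a variant of the example of Eisenbud and Mazur \cite{EM}, built on the same kind of identity. It is arranged to provide a squarefree element of lower degree, which is needed for Theorem \ref{main}(c).

\begin{lem}\label{zero}
There is a cone $V\subset\Aff^4$ with homogeneous elements $f,g\in\fa^{(2)}$ such that $f$ is a minimal generator of $\fa$, $g$ is squarefree, and $\deg g<\deg f$. In particular $\tau_0(V)\ne0$.
\end{lem}

\begin{proof}
Let $q\ge5$ be a power of $p$, and give $w,y_1,y_2,y_3$ the degrees $1,2,2,3$. Let
$$V=\{(\lambda,a\lambda^2,b\lambda^2,ab\lambda^3):\lambda\in K,\ a,b\in\mathbb{F}_q\}.$$
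Then $\fa$ contains $g_0=wy_3-y_1y_2$ and $g_i=y_i^q-w^{2q-2}y_i$ for $i=1,2$. The element
$$f=y_3^q-w^{q-2}(y_1^qy_2+y_1y_2^q)+w^{3q-4}y_1y_2$$
has degree $3q$ and satisfies $w^qf=g_0^q+g_1g_2\in\fa^2$. As $w\ne0$ on a dense subset of $V$, we get $f\in\fa^{(2)}$. The element $g=g_0g_1$ is squarefree of degree $2q+4<3q$.

If $f$ were not a minimal generator, then $y_3^{q-1}$ would occur in some element of $\fa_{3q-3}$. The functional $G\mapsto\sum_{a,b\in\mathbb{F}_q}G(1,a,b,ab)$ kills $\fa$ and takes the value $1$ on $y_3^{q-1}$. It kills $w^iy_1^{k_1}y_2^{k_2}y_3^{k_3}$ unless $k_1+k_3$ and $k_2+k_3$ are both at least $q-1$, and in that case the monomial has degree at least $4(q-1)-k_3$. So it kills every monomial of degree $3q-3$ other than $y_3^{q-1}$. Hence $y_3^{q-1}$ occurs in no element of $\fa_{3q-3}$.
\end{proof}

For $j\ge1$ our cones are defined by lattice ideals. We write $[k]=\{1,\ldots,k\}$, $\NN=\{0,1,2,\ldots\}$ and $\one=(1,\ldots,1)$. A \emph{retraction} $[d]\to[k]$ is a map which is the identity on $[k]$.

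\begin{lem}\label{criterion}
Let $L\subset\ZZ^d$ be a subgroup of rank $d-1$, orthogonal to a vector of positive integers, such that $\ZZ^d/L$ has no $p$-torsion. Let $\alpha$ be a coset of $L$, and let $\pi:[d]\to[k]$ be a retraction, with $k\ge2$. Assume the following.
\begin{itemize}
\item[\rm(i)] No vector in $\alpha\cap\NN^d$ has support meeting every fiber of $\pi$.
\item[\rm(ii)] For each $i\in[k]$ there is a linear combination $f_i$ of the monomials $y^u$, $u\in\alpha\cap\NN^d$, which is divisible by $y_l$ for all $l\in[k]\setminus\{i\}$, has $f_i(\one)=1$, and has all first partial derivatives zero at $\one$.
\end{itemize}
Then the closure $V$ of $G=\{y\in(K^*)^d:y^v=1\hbox{ for all }v\in L\}$ is a cone with $\tau_{k-2}(V)\ne0$.
\end{lem}

\begin{proof}
The positive vector gives a grading for which $V$ is a cone. Since there is no $p$-torsion, distinct cosets of $L$ give distinct characters of the group $G$. So $\fa$ is graded by $\ZZ^d/L$. An element homogeneous for this grading lies in $\fa$ if and only if it vanishes at $\one$. It lies in $\fa^{(2)}$ if its first partial derivatives vanish at $\one$ as well.

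Put $\omega_l=e_l/y_l$, so that $\partial\omega_l=1$. Let $\Omega_i$ be $(-1)^{i-1}$ times the product $\omega_1\wedge\cdots\wedge\omega_k$ with $\omega_i$ omitted. Then $\sum\Omega_i=\partial(\omega_1\wedge\cdots\wedge\omega_k)$, and so $\sum\partial\Omega_i=0$. By (ii), $c=\sum f_i\Omega_i$ is an element of $\Kos_{k-1}(S)$ of degree $\alpha$, and the cycle
$$z=\partial c=\sum_i(f_i-f_1)\,\partial\Omega_i$$
has coefficients in $\fa^{(2)}$.

Suppose that $z=\partial c'$ with $c'\in\Kos_{k-1}(\fa)$. We may take $c'$ of degree $\alpha$, and then $c-c'=\partial b$ with $b\in\Kos_k(S)$ of degree $\alpha$. Thus $b$ is a linear combination of terms $y^u\omega_{l_1}\wedge\cdots\wedge\omega_{l_k}$, where $u\in\alpha\cap\NN^d$ and $l_1,\ldots,l_k$ lie in the support of $u$. Let $A$ be the exterior algebra over $K$ on $\eta_1,\ldots,\eta_k$, with $\partial\eta_i=1$. The substitution $y_l\mapsto1$, $e_l\mapsto\eta_{\pi(l)}$ is a map of complexes $\Kos(S)\to A$. It kills $c'$, and it kills $b$ by (i). But it sends $c$ to $\partial(\eta_1\wedge\cdots\wedge\eta_k)\ne0$, a contradiction.
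\end{proof}

We will assemble $\alpha$ from a few cosets of a smaller lattice. Each of these comes from a polytope with no interior lattice points, as in the Scarf complex used by Peeva and Sturmfels \cite{PS}. To control both the shapes of these polytopes and the residues modulo $p$ of their lattice points, we use the following case of Moore's ergodicity theorem \cite{Moore}.

\begin{quote}
\emph{Let $r\ge2$, let $\Delta\subset SL_r(\ZZ)$ have finite index, and let $\theta\in SL_r(\RR)$ generate an unbounded subgroup. Then left translation by $\theta$ is ergodic for the finite invariant measure on $SL_r(\RR)/\Delta$.}
\end{quote}

Consequently, for almost every $g$, the points $\theta^ng\Delta$ enter each nonempty open set for infinitely many $n>0$ and for infinitely many $n<0$.

Fix $N\ge4$. The \emph{bidegree} of $v\in\RR^N$ is $(v_1+v_2,\,v_3+\cdots+v_N)$. Let $M\subset\ZZ^N$ be the group of vectors of bidegree $(0,0)$. It is a direct summand of rank $r=N-2$.

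\begin{lem}\label{layers}
Let $2\le k\le N$. Let $\varepsilon=1$, or else let $\varepsilon=0$ with $N=4$ and $p$ odd. There are a subgroup $\Lambda\subset M$ of finite index prime to $p$, a retraction $\pi:[N]\to[k]$, and vectors $u_i^\nu\in\NN^N$ of bidegree $(s_\nu,t_\nu)$, for $i\in[k]$ and $\nu\in\{-,0,+\}$, with the following properties.
\begin{itemize}
\item[\rm(a)] $(u_1^\nu+\Lambda)\cap\NN^N=\{u_1^\nu,\ldots,u_k^\nu\}$, and the $l$th coordinate of $u_i^\nu$ is zero if and only if $\pi(l)=i$.
\item[\rm(b)] $u_i^++u_i^-\equiv\varepsilon u_i^0$ and $s_+\not\equiv s_-$ modulo $p$.
\item[\rm(c)] $0<s_-<s_0<s_+/3$ and $0<t_+<t_0<t_-/3$.
\item[\rm(d)] Some vector in $u_1^++u_1^--u_1^0+p\Lambda$ has all its coordinates positive.
\end{itemize}
\end{lem}

\begin{proof}
Let $M_\RR=M\otimes\RR$. Let $\Delta$ be the kernel of the surjection $SL(M)\to SL(M/pM)$. Let $\theta\in SL(M_\RR)$ multiply the first two coordinates by $2^{N-3}$ and the others by $1/2$. Choose $g\in SL(M_\RR)$ with the recurrence property above, and such that
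\begin{itemize}
\item[(A)] each coordinate function is injective on $gM$;
\item[(B)] whenever a difference $\mathbf{e}_{l'}-\mathbf{e}_l$ of distinct unit vectors lies in $M$, the ray it spans has dense image in $M_\RR/gM$.
\end{itemize}
Both conditions hold for almost every $g$, the second by Kronecker's theorem.

\medskip
\emph{Step 1: one real polytope.} For $c\in\RR^N$, the set $U(c)=\{v\in M_\RR:v_l>c_l\hbox{ for all }l\}$ is bounded. Start with a $c$ for which $U(c)$ is nonempty and misses $gM$. For $l=1,\ldots,N$ in turn, do the following. Dropping the $l$th inequality gives a nonempty open set which is stable under adding positive multiples of some $\mathbf{e}_{l'}-\mathbf{e}_l\in M$. By (B) this set meets $gM$. Its lattice points have $l$th coordinate at most $c_l$, and only finitely many have $l$th coordinate above any given bound. Let $ga_l$ be the one with largest $l$th coordinate, and replace $c_l$ by $(ga_l)_l$. The set $U(c)$ does not shrink, and it still misses $gM$.

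At the end we have $(ga_l)_l=c_l$ and $(ga_l)_{l'}>c_{l'}$ for $l'\ne l$. Any $v\in gM$ with $v\ge c$ coordinatewise has $v_l=c_l$ for some $l$, and so equals $ga_l$ by (A).

Let $\pi(l)$ be the unique $i\in[k]$ which minimizes $(ga_i)_l$. Then $\pi$ is a retraction. For $h\in\End(M_\RR)$ and $i\in[k]$, define $u_i(h)\in\RR^N$ by
$$u_i(h)_l=\big(h(a_i-a_{\pi(l)})\big)_l.$$
This is linear in $h$, and $u_i(h)-u_1(h)=h(a_i-a_1)$. So the $u_i(h)$ have a common bidegree $(s(h),t(h))$. Putting $a=a_1-a_2$, we have $s(h)=(ha)_2$.

Call an invertible $h$ \emph{good} if $u_i(h)_l>0$ whenever $i\ne\pi(l)$, and $u_1(h),\ldots,u_k(h)$ are the only nonnegative vectors in $u_1(h)+hM$. In that case $s(h),t(h)>0$. The map $g$ is good. Indeed, the nonnegative vectors in question correspond to the points $v\in gM$ with $v_l\ge\min_{i\le k}(ga_i)_l$ for all $l$. Such a $v$ is some $ga_l$, and its $l$th coordinate shows that $l\le k$.

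Goodness is preserved by left multiplication by $\theta^{\pm1}$ and by positive scalars. It is also an open condition. To see this, note that nonnegative vectors of bounded bidegree are bounded. So, for $h$ near a given good map, only finitely many $v\in M$ can make $u_1(h)+hv$ nonnegative, and for each $v$ it is an open condition that this vector have a negative coordinate.

\medskip
\emph{Step 2: three real polytopes.} We have $a\notin pM$. Otherwise $u_2(g)+ga/p$, which lies strictly between $u_2(g)$ and $u_1(g)$, would be a vector in $u_1(g)+gM$ with all coordinates positive. There are $\bar\gamma_\pm\in SL(M/pM)$ with
$$\bar\gamma_++\bar\gamma_-=\varepsilon,\qquad(\bar\gamma_+-\bar\gamma_-)a\ne0.$$
For $\varepsilon=0$, take $\bar\gamma_\pm=\pm1$. For $\varepsilon=1$, let $\bar\gamma_+$ have $a$ as a cyclic vector and characteristic polynomial $\chi(x)=x^r+(-1)^r(1-x)$, and put $\bar\gamma_-=1-\bar\gamma_+$. The determinants are $(-1)^r\chi(0)=1$ and $\chi(1)=1$. Also $2\bar\gamma_+a-a\ne0$, because $a$ and $\bar\gamma_+a$ are independent.

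Apply the recurrence property to neighborhoods of $g\tilde\gamma_\pm^{-1}\Delta$, where $\tilde\gamma_\pm\in SL(M)$ are any lifts of $\bar\gamma_\pm$. We find arbitrarily large integers $n_\pm$, and lifts $\gamma_\pm\in SL(M)$ of $\bar\gamma_\pm$, such that $\theta^{-n_+}g\gamma_+$ and $\theta^{n_-}g\gamma_-$ are arbitrarily close to $g$. Then $g\gamma_\pm$ are good. Moreover $s(g\gamma_+)$ and $t(g\gamma_-)$ are as large as we like, while $t(g\gamma_+)$ and $s(g\gamma_-)$ are as small as we like. Put $\gamma_0=1$. We can thus fix $\gamma_\pm$ so that $h=g$ satisfies:
\begin{itemize}
\item[$(*)$] the three maps $h\gamma_\nu$ are good, and (c) and (d) hold for $u_i^\nu=u_i(h\gamma_\nu)$ and $\Lambda=hM$.
\end{itemize}
For (d), note that the positive vectors of bidegree $(s_++s_--s_0,\ t_++t_--t_0)$ contain as large a ball as we like in a translate of $M_\RR$, while the lattice $pgM$ is fixed.

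\medskip
\emph{Step 3: passing to integers.} The maps $h$ satisfying $(*)$ form a nonempty open subset of $\End(M_\RR)$ which is stable under positive scalars. This set contains arbitrarily large balls, and so contains elements of $\End(M)$ in every residue class modulo $p$. Choose such an $h$ which is invertible modulo $p$ and sends $(\bar\gamma_+-\bar\gamma_-)a$ to a vector with nonzero second coordinate modulo $p$. Then $\Lambda=hM$ has index prime to $p$, and $(*)$ gives (a), (c) and (d). Property (b) follows from the linearity of $u_i$ and the formula $s(h\gamma_\pm)=(h\gamma_\pm a)_2$.
\end{proof}

\begin{prop}\label{higher}
Let $1\le j\le d-2$. If $d\ge5$, or if $d=4$ and $p$ is odd, there is a cone $V\subset\Aff^d$ with $\tau_j(V)\ne0$.
\end{prop}

\begin{proof}
In each case we apply Lemma \ref{layers} and check the hypotheses of Lemma \ref{criterion}. Give $y_1,y_2$ the degree $A=t_--t_+>0$, and give $y_3,\ldots,y_N$ the degree $B=s_+-s_->0$.

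Suppose first that $d=4$ and $p$ is odd. Take $N=4$, $k=j+2$ and $\varepsilon=0$, and put
$$L=\Lambda+\ZZ(u_1^+-u_1^-),\qquad\alpha=u_1^-+L.$$
Then $L$ is orthogonal to the vector of degrees. A basis of $\Lambda$ reduces to a basis of $M/pM$, and $s_+\not\equiv s_-$. So a basis of $L$ remains independent modulo $p$, which means that $\ZZ^4/L$ has no $p$-torsion. The vectors of $u_1^-+n(u_1^+-u_1^-)+\Lambda$ have bidegree $(s_-+nB,\ t_--nA)$. By (c) this is nonnegative only for $n=0,1$. Hence $\alpha\cap\NN^4$ consists of the vectors $u_i^\pm$, and (a) gives (i). By (a) and (b), the polynomials $f_i=\frac12(y^{u_i^+}+y^{u_i^-})$ satisfy (ii).

Now suppose that $d\ge5$. Take $N=d-1$, $k=j+1$ and $\varepsilon=1$, and call the last variable $w$. We let $w$ form a new fiber of $\pi$ by itself. After renumbering the variables, this gives a retraction onto a set of $k+1=j+2$ elements. Let $L\subset\ZZ^N\oplus\ZZ$ be generated by $\Lambda\oplus0$ and the two vectors
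$$\delta_\pm=(u_1^\pm-u_1^0,\ -1),$$
and put $\alpha=(u_1^0,2)+L$. Since $(s_+-s_0,-1)$ and $(s_--s_0,-1)$ are independent modulo $p$, the group $L$ has rank $d-1$ and $\ZZ^d/L$ has no $p$-torsion. It is orthogonal to the vector of degrees if we put
$$\deg w=A(s_+-s_0)-B(t_0-t_+).$$
This is positive, because (c) gives $A>2t_0$ and $s_+-s_0>B/2$.

Consider a nonnegative vector in $(u_1^0,2)+n_+\delta_++n_-\delta_-+\Lambda$. If $n_+\le n_-$ and $n_+<0$, then the sum of its first two coordinates is
$$s_0+n_+(s_+-s_0)-n_-(s_0-s_-)\ \le\ s_0+n_+(s_++s_--2s_0)\ <\ 0,$$
which is impossible. The second entry of the bidegree rules out the case $n_-\le n_+$, $n_-<0$ in the same way. Thus $n_+,n_-\ge0$. The last coordinate is $2-n_+-n_-$. So the monomials of degree $\alpha$ divisible by $w$ are just the $wy^{u_i^\pm}$ and the $w^2y^{u_i^0}$, and (a) gives (i). For (ii), let $v$ be a positive vector as in (d), and put
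$$f_i=wy^{u_i^+}+wy^{u_i^-}-w^2y^{u_i^0}\quad(i\in[k]),\qquad f_{k+1}=y^v.$$
These have degree $\alpha$, the required divisibility, and the value $1$ at $\one$. Their gradients at $\one$ are $(u_i^++u_i^--u_i^0,\,0)$ and $(v,0)$, which vanish modulo $p$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is given by Lemmas \ref{split} and \ref{euler}.

(b) The vanishing follows from Lemma \ref{euler} if $p=0$. If $p>0$, it follows from Corollary \ref{gap} with $n=d-1$ and $c=1$: part (a) of that corollary applies when $d\le3$, and part (b) when $(p,d)=(2,4)$. In the remaining cases with $j\ge1$, Propositions \ref{higher} and \ref{isolate} give the required $Z$. For $j=0$, Lemma \ref{zero} and Proposition \ref{isolate} give $Z$ when $d=4$, and Lemma \ref{split} carries this example to every $d>4$.

(c) Lemmas \ref{zero} and \ref{pull} give a finite set $\Gamma\subset\pr3$, a form $f\in I(2\Gamma)_t$ not in $\fm I(\Gamma)$, and a squarefree form $g\in I(2\Gamma)$ of degree less than $t$. These properties persist when $\pr3$ is regarded as a coordinate subspace of $\pr{d-1}$; for the property of $f$, set the extra variables equal to zero. Let $F_0$ be the form of degree $t$ obtained by multiplying $g$ by general linear forms, and let $F_1=F_0+\lambda f$ for a general $\lambda\in K$. Both are squarefree elements of $I(2\Gamma)_t$. We have $F_0\in\fm I(\Gamma)$ and $F_1\notin\fm I(\Gamma)$.

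Let $F$ be either one. A form of degree $t$ vanishing on $\{F=0\}\setminus\Gamma$ is a scalar multiple of $F$. We can therefore choose a subset $W_F$ of $\{F=0\}\setminus\Gamma$, with $\dim I(2\Gamma)_t-1$ points, such that $Z^F=2\Gamma+W_F$ has $I(Z^F)_t=KF$. Both schemes $Z^F$ have $Z_1=\Gamma$. The coefficient of $X^0T^t$ in $E_2$ is $0$ for $F_0$ and $1$ for $F_1$. By (a), it remains only to show that $P(Z^F)$ is the same in the two cases.

Use bars for reduction modulo a general linear form, the same one for both schemes. This preserves the graded Betti numbers of ideals of fat points. Let $J$ be the part of $\overline{I(2\Gamma)}$ of degree greater than $t$, which does not depend on $F$. The ideal $I(Z^F)$ is zero in degrees less than $t$, so (\ref{add}) gives $\overline{I(Z^F)}=K\bar F\oplus J$ as a vector space. Thus we have an exact sequence of $\bar R$-modules
$$0\to J\to\overline{I(Z^F)}\to K(-t)\to0.$$
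The second map is onto on $\Tor_0$. It is zero on $\Tor_i$ for $i\ge1$, because $\Tor_i(K(-t),K)$ lies in degree $t+i$, and the Koszul differential is injective on $K\bar F\otimes\bigwedge^iK^{d-1}$. So the long exact sequence determines $P(Z^F)$ from $J$ and $t$ alone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
The $E_i$ have nonnegative coefficients, so (\ref{formula}) holds if and only if they are all zero. Theorem \ref{main}(b) now gives the first statement of (a). For coplanar points and $d\ge3$, Lemma \ref{split} lets us compute the $E_i$ in a plane, where they vanish. If $(p,d)=(2,4)$, only the coefficients of $X^0$ can be nonzero, and (\ref{hyp}) removes them. For all other $p>0$ and $d\ge4$, the example of Theorem \ref{main}(b) with $j=1$ satisfies (\ref{hyp}) but not (\ref{formula}).
\end{proof}

\section{Applications}\label{sec:appl}

Since the polynomials $E_i$ do not change when the ambient space is enlarged, the formula can be iterated in closed form.

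\begin{prop}\label{codim}
Let $Z\subset\pr n$ be a fat point scheme, let $c\ge1$, and let $Z^{(c)}\subset\pr{n+c}$ have the same points and multiplicities. Put
$$B_h=T^h\sum_{a=0}^{c-1}\binom{h-1+a}{a}(1+XT)^a\qquad(h\ge1).$$
Then, in every characteristic,
\begin{align*}
P(Z^{(c)})=B_m&+(1+XT)^c\sum_{i=1}^m\binom{m-i+c-1}{c-1}T^{m-i}P(Z_i)\\
&-(1+X)\sum_{i=1}^mB_{m-i+1}E_i.
\end{align*}
The last sum is zero if $p=0$ or $n\le2$.
\end{prop}

\begin{proof}
Let $U$ be a new variable, and work modulo $U^{m+1}$. Put $\mathcal{P}=\sum_{i=1}^mP(Z_i)U^i$, $\mathcal{E}=\sum_{i=1}^mE_iU^i$ and $\rho=(1+XT)/(1-TU)$. Apply Lemma \ref{split} to each $Z_i$. It shows that raising the ambient dimension by one fixes $\mathcal{E}$ and replaces $\mathcal{P}$ by
$$\rho\,\mathcal{P}+\frac{T}{1-TU}\big(U-(1+X)\mathcal{E}\big).$$
Since $\frac{T}{1-TU}\sum_{a=0}^{c-1}\rho^a=\sum_{h\ge1}B_hU^{h-1}$, the result of $c$ steps is
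$$\rho^c\,\mathcal{P}+\big(U-(1+X)\mathcal{E}\big)\sum_{h\ge1}B_hU^{h-1}.$$
Take the coefficient of $U^m$. The last statement follows from Theorem \ref{main}(b).
\end{proof}

\begin{example}
Guardo and Harbourne \cite{GH} found the graded Betti numbers of all fat point schemes in $\pr2$ supported at six or fewer points, in every characteristic. Proposition \ref{codim} turns these into the graded Betti numbers of any six coplanar fat points in any projective space, again in every characteristic. In the same way, the passage from the plane to higher dimensions in \cite[Section 3]{FHL} needs no restriction on $p$.
\end{example}

\begin{example}\label{explicit}
Let $p=3$ and $d=4$, and consider the $143$ points
$$\Gamma=\{(\xi\zeta^3:\xi\zeta^{11}:\zeta:1)\ :\ \xi^{11}=\zeta^{13}=1\}\subset\pr3.$$
We show that $Z=2\Gamma$ satisfies (\ref{hyp}) but not (\ref{formula}).

The cone over $\Gamma$ is the cone of Lemma \ref{criterion} for the kernel $L$ of the surjection
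$$\ZZ^4\to\ZZ\oplus\ZZ/11\oplus\ZZ/13,\qquad u\mapsto\Big(\sum u_l,\ u_1+u_2,\ 3u_1+11u_2+u_3\Big).$$
Take $k=4$ and $\alpha=(15,2,1)$. Condition (ii) holds with
\begin{align*}
-f_1&=x_2^2x_3^5x_4^8+x_2^{13}x_3x_4,&-f_2&=x_1^2x_3^8x_4^5+x_1^{13}x_3x_4,\\
-f_3&=x_1x_2x_4^{13}+x_1^8x_2^5x_4^2,&-f_4&=x_1x_2x_3^{13}+x_1^5x_2^8x_3^2.
\end{align*}
If (i) failed, dividing by $x_1x_2x_3x_4$ would give a monomial of class $(11,0,12)$. It would be $x_3^ax_4^{11-a}$ or $x_1^ax_2^{11-a}$ with $0\le a\le11$. Both cases require $a\equiv12\pmod{13}$, so (i) holds. The cycle in the proof of Lemma \ref{criterion} has degree $15$, so $X^2T^{15}$ occurs in $E_2$. Thus (\ref{formula}) overstates the coefficients of $X^2T^{16}$ and $X^3T^{16}$ in $P(Z')$.

We now check that every form $f\in I(2\Gamma)$ lies in $\fm I(\Gamma)$. Fix $0\le b\le10$. For the monomials of degree $12$ with $u_1+u_2=b$, the last entry of the class is $11b+5u_1+u_3$, where $0\le u_1\le b$ and $0\le u_3\le12-b$. By the Cauchy--Davenport theorem these values cover $\ZZ/13$. So all $143$ classes of degree $12$ contain monomials. Hence $\Gamma$ imposes independent conditions on $R_{12}$, and $I(\Gamma)$ is generated in degrees at most $13$. By Lemma \ref{euler} we may therefore assume that $\deg f\le12$. We may also assume that $f$ is homogeneous for the grading by $\ZZ^4/L$.

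Each of the $13$ lines $\ell_\zeta=\{x_1=\zeta^5x_2,\ x_3=\zeta x_4\}$ contains $11$ points of $\Gamma$, so $f$ vanishes on these lines. The lines are stable under scaling $(x_1,x_2)$, so the bihomogeneous components of $f$ vanish on them too. If $f$ had two nonzero components, their degrees in $x_1,x_2$ would differ by $11$. One of them would then be a form in $x_1,x_2$ alone or in $x_3,x_4$ alone, with $13$ zeros and degree at most $12$, which is impossible. So $f$ is bihomogeneous. Being singular at the points of $\Gamma$, it is then singular along each $\ell_\zeta$. Corollary \ref{gap}, with $n=2$ and $c=1$, gives
$$f\in\bigcap_\zeta I(\ell_\zeta)^2\subset\fm\bigcap_\zeta I(\ell_\zeta)\subset\fm I(\Gamma).$$
\end{example}

\begin{remark}
Theorem \ref{main}(b) shows that both inequalities in Corollary \ref{gap} are best possible for $c=1$, the case which governs (\ref{formula}). We make no such claim for $c\ge2$. The examples of Section \ref{sec:constr} use points in special position, and we do not know whether (\ref{formula}) can fail for general points of a hyperplane.
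\end{remark}

\end{document}
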